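\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Outdiag}{\operatorname{Outdiag}}

\begin{document}

\title{On vertices which are non-adjacent to a given prime\\ in Gruenberg--Kegel graphs of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Gruenberg--Kegel graph $\Gamma(G)$ of a finite group $G$ has the prime divisors of $|G|$ as its vertices, and joins $r$ to $s$ when $G$ has an element of order $rs$. Chen, Gorshkov, Maslova and Yang proved that the vertices non-adjacent to $2$ form a union of cliques.

We extend their theorem to every prime $r$. If a composition factor of $G$ has non-cyclic Sylow $r$-subgroups, then the vertices which are non-adjacent to $r$ and do not divide $r-1$ form a union of cliques, apart from explicit exceptions involving $E_8(q)$, ${}^2F_4(q)$ and the Monster. This conclusion holds for all non-$r$-solvable groups if and only if $r\le 3$. We also find, for each $r$, the least number of cliques which suffices to cover the vertices non-adjacent to $r$ in every finite group. For $r\ge 13$ it is $r-2$.
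\end{abstract}

\section{Introduction}

All groups below are finite, and all graphs are undirected and have no loops or multiple edges. A set of vertices is identified with the subgraph it induces. It is a \emph{union of cliques} if its connected components are complete, that is, if it has no induced path on three vertices. The empty set is regarded as a clique.

We write $\omega(G)$ for the set of element orders of a group $G$, $\pi(n)$ for the set of prime divisors of $n$, and put $\pi(G)=\pi(|G|)$. In the \emph{Gruenberg--Kegel graph} $\Gamma(G)$ the vertex set is $\pi(G)$, and distinct primes $r,s$ are adjacent when $rs\in\omega(G)$. For a prime $r$ let
$$\tau(r,G)=\{s\in\pi(G)\setminus\{r\}\mid rs\notin\omega(G)\};$$
thus $\tau(r,G)=\pi(G)$ if $r\notin\pi(G)$. Let $\theta(r,G)$ be the least number of cliques of $\Gamma(G)$ which cover $\tau(r,G)$; the cliques of a cover may be joined by edges. For $r\in\pi(G)$, the largest size $t(r,G)$ of a coclique containing $r$ satisfies $t(r,G)\le\theta(r,G)+1$.

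\medskip

The case $r=2$ is well understood. Chigira, Iiyori and Yamaki \cite{CIY} and Vasil'ev \cite{Va05} showed that a non-solvable group $G$ with $\tau(2,G)\ne\varnothing$ has a unique non-abelian composition factor $S$. Chen, Gorshkov, Maslova and Yang \cite[Theorem~1]{CGMY} proved that $\tau(2,G)$ is a union of cliques in every group of even order. They also proved that in the non-solvable case either $\tau(2,G)$ consists of divisors of the order of the solvable radical, or no prime of $\tau(2,G)$ divides $|G|/|S|$. Recently Grechkoseeva, Kondrat'ev and Yang \cite{GKY} computed $\tau(2,G)$ for all almost simple groups.

For odd primes, adjacency in simple groups was determined by Vasil'ev and Vdovin \cite{VV05,VV11}, and the Sylow subgroups belonging to two non-adjacent primes were studied in \cite{MMN}. It is pointed out in \cite[Remark~1]{CGMY} that the theorem on cliques fails for every odd $r$, as the groups $PGL_2(r^m)$ show. We prove that it nevertheless has an extension to all primes. Note that a group is non-solvable exactly when it has a composition factor with non-cyclic Sylow $2$-subgroups. Below $e(r,q)$ is the multiplicative order of $q$ modulo $r$.

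\begin{theorem}\label{T1}
Let $r$ be a prime, and let $G$ be a group with a composition factor $S$ whose Sylow $r$-subgroups are non-cyclic. Suppose that $\tau=\tau(r,G)$ is not a clique. Then $G$ has a normal series
$$1\unlhd K\unlhd G_0\unlhd G$$
such that $G/K$ is almost simple with socle $G_0/K\cong S$, and the following statements hold.

$(1)$ $\tau\cap\pi(K)=\varnothing$, and $\sigma=\tau\cap\pi(G/G_0)$ is a clique contained in $\pi(r-1)$.

$(2)$ $\tau\setminus\sigma$ is a union of cliques, unless one of the following holds{\rm:}

\quad {\rm(a)} $S\cong E_8(q)$, $e(r,q)\in\{5,10\}$ and $(q,r)\ne(2,31)${\rm;}

\quad {\rm(b)} $S\cong{}^2F_4(q)$, $q\ge32$ and $r$ divides $q^2+1${\rm;}

\quad {\rm(c)} $S$ is the Monster $\mathbb M$ and $r=13$.

\noindent In each of the cases {\rm(a)--(c)}, the set $\tau(r,S)$ is not a union of cliques.
\end{theorem}

{\bf Remark~1.} For $r=2$ we have $\pi(r-1)=\varnothing$ and there are no exceptions, so we get the theorem of \cite{CGMY}. For odd $r$ the set $\sigma$ has to be removed. In the example $PGL_2(r^m)$ it equals $\{2\}$. It may also contain odd primes: if $G$ is $L_3(32)$ extended by a field automorphism of order $5$, then $\tau(31,G)$ is the path $5-7-151$.

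\medskip

It is natural to ask whether it is enough that $r$ divides the order of a non-abelian composition factor. The answer is as follows.

\begin{theorem}\label{T2}
Let $r$ be a prime. The set $\tau(r,G)\setminus\pi(r-1)$ is a union of cliques for every non-$r$-solvable group $G$ if and only if $r\le3$.
\end{theorem}

{\bf Remark~2.} Hence $\tau(3,G)\setminus\{2\}$ is a union of cliques whenever $3\in\pi(G)$ and no composition factor of $G$ is a Suzuki group. Suzuki groups must be excluded. Let $G=(C_{19}\times{}^2B_2(8))\rtimes C_3$, where $C_3$ acts non-trivially on $C_{19}$ and by field automorphisms on ${}^2B_2(8)$. Then $\tau(3,G)$ is the path $7-19-13$.

\medskip

With no hypothesis on $G$ or $r$, the set $\tau(r,G)$ is still covered by boundedly many cliques, and we find the best bound. Put
$$f(2)=f(3)=5,\quad f(5)=9,\quad f(7)=10,\quad f(11)=11,\quad f(r)=r-2\ \text{ for } r\ge13.$$

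\begin{theorem}\label{T3}
If $G$ is a group and $r\in\pi(G)$, then $\theta(r,G)\le f(r)$. In particular, $t(r,G)\le f(r)+1\le\max\{12,r-1\}$. For every prime $r$ there is a simple group $G$ with $t(r,G)=f(r)+1$.
\end{theorem}

In all three theorems the case $r=2$ follows from \cite{CGMY} and \cite{VV05}, and the new content concerns odd $r$. The proofs depend on the classification of finite simple groups.

\section{Preliminaries}

Simple groups are denoted as in \cite{Atlas}, with $L_n^+=L_n$ and $L_n^-=U_n$. The Tits group ${}^2F_4(2)'$ is treated as sporadic. For an integer $a$ with $|a|>1$ and for $i\ge3$, let $R_i(a)$ be the set of primes $s\nmid a$ with $e(s,a)=i$, and let $r_i$ denote an element of $R_i(q)$. Put $\eta(i)=i$ for odd $i$ and $\eta(i)=i/2$ for even $i$. We often use that adjacency in a section of $G$ implies adjacency in $G$.

\begin{lem}[\cite{Zs}]\label{zsig}
If $q\ge2$, $i\ge3$ and $(q,i)\ne(2,6)$, then $R_i(q)\neq\varnothing$.
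\end{lem}

\begin{lem}[{\cite[Lemma~1.1]{Va05}}]\label{three}
Three distinct primes which divide, respectively, the orders of three different factors of a normal series of $G$ do not form a coclique in $\Gamma(G)$.
\end{lem}

In particular, $\tau(r,G)$ is a clique if $G$ is solvable and $r\in\pi(G)$.

\begin{lem}\label{fpf}
Let $K\unlhd G_0$, where $G_0/K=S$ is non-abelian simple, and let $r\in\pi(S)$ be odd. Let $s\in\tau(r,G_0)\cap\pi(K)$, let $P$ be a Sylow $s$-subgroup of $K$, and put $H=N_{G_0}(P)$. Then $G_0=KH$, every non-trivial $r$-element of $H$ acts fixed-point-freely on $P$, the Sylow $r$-subgroups of $H$ and of $S$ are cyclic, and $r\nmid|H\cap K|$.
\end{lem}

\begin{proof}
The first claim is the Frattini argument, and the second holds since $rs\notin\omega(G_0)$. By \cite[Theorem~10.3.1]{Gor}, a Sylow $r$-subgroup $R$ of $H$ is cyclic, and hence so is its image in $S$.

Suppose that $R_0=R\cap K\ne1$. By the Frattini argument, $N_H(R_0)$ maps onto $S$. As $\Aut(R_0)$ is abelian, $C=C_H(R_0)$ also maps onto $S$. An $r'$-automorphism of the cyclic group $R$ which centralizes $R_0$ is trivial. By Burnside's transfer theorem, $C$ has a normal $r$-complement. Then so does $S$, a contradiction.
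\end{proof}

\begin{lem}[{\cite[(36.2)]{Asch}}]\label{HH}
Let $p,r,s$ be distinct primes, where $p$ is odd or $r$ is not a Fermat prime. Let a group $X$ of order $r$ act faithfully on a $p$-group $T$, and let $V$ be a faithful $\mathbb F_s[T\rtimes X]$-module. Then $C_V(X)\ne0$.
\end{lem}

From now on, a group of Lie type is defined over the field of order $q$ and characteristic $p$, and $Q=\pi(q(q^2-1))$. Note that $2,3\in Q$.

\begin{lem}\label{sylow}
Let $S$ be a non-abelian simple group.

$(1)$ Let $S$ be of Lie type and let $r\in\pi(S)\setminus\{p\}$ be odd. The Sylow $r$-subgroups of $S$ are non-cyclic if and only if the square of the cyclotomic polynomial $\Phi_{e(r,q)}$ divides the order polynomial of $S$. The Sylow $p$-subgroups are non-cyclic unless $S\cong L_2(p)$.

$(2)$ If the Sylow $3$-subgroups of $S$ are non-trivial and cyclic, then $S$ is $L_2(q)$ with $3\nmid q$, or $L_3^\varepsilon(q)$ with $3\mid q+\varepsilon$, or $J_1$. Each of these groups is generated by two elements of order $3$.
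\end{lem}

\begin{proof}
For (1) and the list in (2), see \cite[Theorems~3.3.3, 4.10.3 and Table~5.6.1]{GLS}. The groups $L_2(q)$ with $q\ne9$ \cite{Mac}, $L_3(q)$ with $q\ne4$, $U_3(q)$ with $q\ne2,3,5$ \cite{PT}, and $J_1$ \cite{Wol} are generated by an element $x$ of order $3$ and an involution $t$. The subgroup $\langle x,x^t\rangle$ has index at most $2$, so it is the whole group.
\end{proof}

The next four lemmas record the adjacency criteria for simple groups in the form we need. Consider first the groups
$$L_n^\varepsilon(q)\ (n\ge4),\quad S_{2n}(q)\ (n\ge2,\ (n,q)\ne(2,2)),\quad O_{2n+1}(q)\ (n\ge3),\quad O^\pm_{2n}(q)\ (n\ge4).\eqno(*)$$
Put $\varphi(2)=\varphi(p)=1$. For any other prime $s$, put $\varphi(s)=e(s,\varepsilon q)$ in the case of $L_n^\varepsilon(q)$, and $\varphi(s)=\eta(e(s,q))$ in the other cases. Then $s\in\pi(S)$ implies $\varphi(s)\le n$, and $\varphi(s)<n$ implies $s\in\pi(S)$. Call $s\in\pi(S)$ \emph{small} if $\varphi(s)\le n/2$, and \emph{large} otherwise. The use of the function $\varphi$ follows \cite{Va15}.

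\begin{lem}[{\cite[Propositions~2.1, 2.2, 3.1, 4.1--4.4]{VV05}, \cite[Propositions~2.4, 2.5]{VV11}}]\label{classical}
Let $S$ be one of the groups $(*)$, and let $r,s\in\pi(S)$ be distinct.

$(1)$ The small primes form a clique containing $Q$. Two large primes are adjacent if and only if they lie in the same set $R_i(q)$.

$(2)$ If $\varphi(r)+\varphi(s)<n$, then $r$ and $s$ are adjacent.

$(3)$ If $S=L_n^\varepsilon(q)$ and $2\le\varphi(r)\le\varphi(s)$, then $r$ and $s$ are adjacent if and only if $\varphi(r)+\varphi(s)\le n$ or $\varphi(r)$ divides $\varphi(s)$.
\end{lem}

In Table~\ref{tab} and the next lemma, $R_i$ stands for $R_i(-q)$ if $S={}^2E_6(q)$, and for $R_i(q)$ otherwise. We put $J=\{5,7,8,9,10,12,14,15,18,20,24,30\}$. The notation $i\,|\,j,k$ means that $i$ is \emph{linked} with $j$ and with $k$; being linked is a symmetric relation.

\begin{table}[ht]
\centering\small
\caption{Exceptional groups}\label{tab}
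\medskip
\begin{tabular}{lllll}
\hline
$S$ & $I$ & $I_0$ & $D$ & links\\
\hline
$G_2(q)$, $q>2$ & $3,6$ & $3,6$ & none & none\\
${}^3D_4(q)$ & $3,6,12$ & $12$ & $3,6$ & none\\
$F_4(q)$ & $3,4,6,8,12$ & $8,12$ & $3,4,6$ & none\\
$E_6(q)$, ${}^2E_6(q)$ & $3,4,5,6,8,9,12$ & $8,9,12$ & $3,4,6$ & $3\,|\,6,12$;\quad $4\,|\,6$\\
$E_7(q)$ & $3,\dots,10,12,14,18$ & $7,9,14,18$ & $3,4,6$ & $3\,|\,4,5,6,12$;\\
 & & & & $4\,|\,6,8$;\quad $6\,|\,10,12$\\
$E_8(q)$ & $\{3,4,6\}\cup J$ & $15,20,24,30$ & $3,4,5,6,$ & $3\,|\,4,5,6,8,9,12$;\\
 & & & $8,10,12$ & $4\,|\,5,6,8,10,12$;\\
 & & & & $6\,|\,8,10,12,18$\\
\hline
\end{tabular}
\end{table}

\begin{lem}[{\cite[Propositions~3.2, 4.5]{VV05}, \cite[Proposition~2.7]{VV11}}]\label{exceptional}
Let $S$ be a group from Table~{\rm\ref{tab}}. Then $\pi(S)=Q\cup\bigcup_{i\in I}R_i$. The sets $Q$, $R_i$ for $i\in I$, and $Q\cup R_i$ for $i\in I\setminus I_0$ are cliques. If $i$ and $j$ are linked, then $R_i\cup R_j$ is a clique. Otherwise there are no edges between $R_i$ and $R_j$ for $i\neq j$, except that in $E_8(q)$ the prime $5$ is adjacent to $R_{20}$ when $5\in R_4$.
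\end{lem}

By Lemma~\ref{sylow}(1), the odd primes with non-cyclic Sylow subgroups in these groups are those in $Q\cup\bigcup_{i\in D}R_i$.

\begin{lem}[{\cite{But}, \cite[Propositions~3.3, 4.5]{VV05}, \cite[Proposition~2.9]{VV11}}]\label{lowrank}\

$(1)$ $\Gamma(L_2(q))$ and $\Gamma({}^2B_2(q))$ are unions of three and four cliques, respectively.

$(2)$ Let $S=L_3^\varepsilon(q)$ and $d=(3,q-\varepsilon)$. Then $\omega(S)$ consists of the divisors of $(q^2+\varepsilon q+1)/d$, $(q^2-1)/d$, $p(q-\varepsilon)/d$, $q-\varepsilon$, and also of $4$ if $p=2$. Thus $\pi(S)$ is covered by the four cliques $\{p\}$, $\pi(q-\varepsilon)$, $X=\pi((q^2+\varepsilon q+1)/d)$ and $Y=\pi(q^2-1)\setminus\pi(q-\varepsilon)$, and $X$ is a connected component. The set $Z=\pi(p(q-\varepsilon))$ is a clique unless $3\mid q-\varepsilon$ and $9\nmid q-\varepsilon$. In that case $\{p,3\}$ is its only non-adjacent pair, and neither $p$ nor $3$ has a neighbour in $X\cup Y$.

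$(3)$ In $\Gamma({}^2G_2(q))$, $q\ge27$, the primes $2$ and $3$ are adjacent, and the other primes form a union of four cliques.

$(4)$ Let $S={}^2F_4(q)$, $q\ge8$. The vertices and the edges of $\Gamma(S)$ are covered by the cliques $\pi(2(q^2-1))$, $\pi(2(q-1)(q^2+1))$, $\pi(q^2-q+1)$ and two further cliques, which are connected components. The third clique meets the first in $\{3\}$ and does not meet the second.
\end{lem}

In $A_n$, distinct odd primes $r,s$ are adjacent if and only if $r+s\le n$, and $2$ is adjacent to an odd prime $s$ if and only if $s+4\le n$. The next lemma is read off from the element orders in \cite{Atlas}.

\begin{lem}\label{sporadic}
Let $S$ be a sporadic group.

$(1)$ If $r$ is odd and the Sylow $r$-subgroups of $S$ are non-cyclic, then $2,3\notin\tau(r,S)$, with two exceptions{\rm:} $\tau(7,O'N)=\{3,5,11,19,31\}$, which has one edge, and $\tau(5,{}^2F_4(2)')=\{3,13\}$.

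$(2)$ The only possible edges between primes greater than $3$ are $\{5,7\}${\rm;} $\{5,11\}$ in the Baby Monster $\mathbb B$ and in $\mathbb M${\rm;} and $\{5,19\}$, $\{7,17\}$ in $\mathbb M$. In $\mathbb B$ the odd primes with non-cyclic Sylow subgroups are $3,5,7$, and they form a clique.

$(3)$ $|\tau(3,S)|\le5$. We have $\tau(2,J_4)=\tau(3,J_4)=\{23,29,31,37,43\}$ and $\tau(3,J_1)=\{7,11,19\}$. If $S\ne\mathbb M$, then $\pi(S)$ is covered by $8$ cliques.

$(4)$ The set $\pi(\mathbb M)$ is covered by $12$ cliques, and all four edges in $(2)$ occur in $\Gamma(\mathbb M)$. The odd primes with non-cyclic Sylow subgroups in $\mathbb M$ are $3,5,7,11,13$. If $\Lambda=\{23,29,31,41,47,59,71\}$, then $\tau(3,\mathbb M)\subseteq\Lambda$ and
\begin{align*}
\tau(5,\mathbb M)&=\Lambda\cup\{13,17\},&\tau(7,\mathbb M)&=\Lambda\cup\{11,13,19\},\\
\tau(11,\mathbb M)&=\Lambda\cup\{7,13,17,19\},&\tau(13,\mathbb M)&=\Lambda\cup\{5,7,11,17,19\}.
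\end{align*}
\end{lem}

\section{Vertices which are non-adjacent to a prime with non-cyclic Sylow subgroups}

In this section we prove Theorem~\ref{T1}. We reduce to an almost simple quotient, and then treat its socle and its outer part. The reduction needs no assumption on Sylow subgroups, and will be used again later.

\begin{prop}\label{reduction}
Let $r$ divide the order of a non-abelian composition factor $S$ of $G$, and suppose that $\tau=\tau(r,G)$ is not a clique. Then $G$ has a normal series $1\unlhd K\unlhd G_0\unlhd G$ such that $G/K$ is almost simple with socle $G_0/K\cong S$. The set $\tau_1=\tau\cap(\pi(K)\cup\pi(G/G_0))$ is a clique. The set $\tau\setminus\tau_1$ lies in $\tau(r,S)$ and induces the same subgraph in $\Gamma(G)$ and in $\Gamma(S)$.
\end{prop}

\begin{proof}
Fix a chief series of $G$ and a factor $M/N\cong S^m$ of it. For now, let $\tau_1$ be the set of primes in $\tau$ which divide the order of some other factor of this series. We show that $\tau_1$ is a clique.

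Suppose that $a,c\in\tau_1$ are distinct and non-adjacent. By Lemma~\ref{three} applied to $r,a,c$, there is a factor $F\ne M/N$ such that $ac$ divides $|F|$, and neither $a$ nor $c$ divides the order of a factor other than $F$ and $M/N$. The factor $F$ is non-abelian. It is simple, since otherwise $a$ and $c$ would be adjacent.

If $U/V$ is a non-abelian simple chief factor, then $G/UC_G(U/V)$ is solvable by the Schreier conjecture. So every non-abelian composition factor of $G/U$ is a composition factor of $C_G(U/V)/V$, a group which commutes with $U/V$. Therefore $ar\in\omega(G)$ if $F$ lies below $M/N$, and also if $F$ lies above $M/N$ and $m=1$. Hence $F$ lies above $M/N$ and $m>1$. Then $\pi(S)$ is a clique containing $r$, so $a\nmid|M|$.

Write $\overline G=G/N$ and $\overline M=S_1\times\dots\times S_m$. Let $B$ be the kernel of the action of $\overline G$ on $\{S_1,\dots,S_m\}$, let $C=C_{\overline G}(\overline M)$, and let $x\in\overline G$ have order $a$. If $x\notin B$, then $x$ centralizes a diagonal subgroup isomorphic to $S$. If $x\in\overline M\times C$, then $x\in C$. In both cases $ar\in\omega(G)$, which is false. So $a$ divides the order of the solvable group $B/\overline MC$, and hence the order of an abelian chief factor of $G$. This contradiction shows that $\tau_1$ is a clique.

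If $m>1$, then $\tau\cap\pi(S)=\varnothing$, so $\tau=\tau_1$ is a clique. Thus $m=1$. Put $K=C_G(M/N)$ and $G_0=MK$. Then $G/K$ is almost simple with socle $G_0/K\cong S$. Since $|K|\,|G/G_0|=|G|/|S|$, the two definitions of $\tau_1$ agree. Finally, an element whose order is prime to $|K|\,|G/G_0|$ lies in $G_0$ and keeps its order in $S$. This gives the last assertion.
\end{proof}

\begin{prop}\label{simple}
Let $r$ be an odd prime, and let $S$ be a simple group with non-cyclic Sylow $r$-subgroups. Then $\tau(r,S)$ is a union of cliques if and only if $(S,r)$ is not as in {\rm(a)--(c)} of Theorem~{\rm\ref{T1}}. If $S$ is one of the groups $(*)$ or a group from Table~{\rm\ref{tab}}, then $\tau(r,S)\cap Q=\varnothing$.
\end{prop}

\begin{proof}
Put $\tau=\tau(r,S)$.

Let $S=A_n$. Then $n\ge2r$. The odd primes in $\tau$ exceed $n-r\ge n/2$, so they are pairwise non-adjacent. If $2\in\tau$, then $n<r+4$, so $S=A_6$ and $\Gamma(S)$ has no edges.

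Let $S$ be sporadic. By Lemma~\ref{sporadic}(1),(2), an induced path on three vertices in $\tau$ can occur only in $\mathbb B$ or $\mathbb M$. In $\mathbb B$ it would contain $5$, but $5\notin\tau$. In $\mathbb M$, Lemma~\ref{sporadic}(4) shows that it occurs exactly when $r=13$.

Let $S$ be one of the groups $(*)$. If $s$ is large, then $\Phi_{e(s,q)}$ occurs only once in the order polynomial of $S$. So $r$ is small by Lemma~\ref{sylow}(1). By Lemma~\ref{classical}(1), $\tau$ consists of large primes. Hence it is a union of cliques and is disjoint from $Q$.

Let $S$ be a group from Table~\ref{tab}. Then $r\in Q$, or $r\in R_i$ with $i\in D$. Since $D\cap I_0=\varnothing$, we have $\tau\cap Q=\varnothing$. This settles the groups without links. In types $E_6$ and ${}^2E_6$ we have $\tau\cap R_6=\varnothing$, and the only link not involving $6$ is that of $3$ with $12$. So $\tau$ is a union of cliques.

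In types $E_7$ and $E_8$, every edge between different sets $R_i$ has an end in $W=R_3\cup R_4\cup R_6$. The table shows that $\tau\cap W=\varnothing$, except when $S=E_8(q)$ and $r\in R_5\cup R_{10}$. If $r\in R_{10}$, then $\tau$ contains the induced path $r_8-r_3-r_{12}$. If $r\in R_5$, then $\tau\cap W=R_6$. For $q\neq2$ this gives the induced path $r_8-r_6-r_{12}$. For $q=2$ we have $r=31$ and $R_6=\varnothing$, so $\tau$ is a union of cliques.

For the remaining groups we use Lemma~\ref{lowrank}. There is nothing to prove for $L_2(q)$ and ${}^2B_2(q)$. For ${}^2G_2(q)$ we have $r=3$, and the claim is clear. If $S=L_3^\varepsilon(q)$, then $r\in Z$. So $\tau$ is contained in $X\cup Y$ together with at most one of $p$ and $3$, and that prime has no neighbours in $X\cup Y$.

Finally, let $S={}^2F_4(q)$. Then $r$ divides $q^4-1$. If $r\mid q^2-1$, then $\tau$ misses $\pi(2(q^2-1))$, and the complement of this set is a union of cliques. If $r\mid q^2+1$, then $\tau$ consists of two connected components of $\Gamma(S)$ and the cliques $\pi(q+1)$ and $\pi(q^2-q+1)$. These two cliques meet in $\{3\}$, and the second is not equal to $\{3\}$. So $\tau$ is a union of cliques exactly when $q+1$ is a power of $3$, that is, when $q=8$.
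\end{proof}

\begin{prop}\label{outer}
Let $S\le A\le\Aut(S)$, where $S$ is non-abelian simple. Let $r\in\pi(S)$ be odd and let $s\in\tau(r,A)\cap\pi(A/S)$. Suppose that the Sylow $r$-subgroups of $S$ are non-cyclic, or that $r=3$, or that $s\notin\pi(S)$. Then $s$ divides $r-1$.
\end{prop}

\begin{proof}
Suppose that $s\nmid r-1$. Then $s$ is odd, so $S$ is of Lie type. We first show that
$$s\nmid|\Outdiag(S)|,\quad\text{and}\quad s\ne3\ \text{ if }\ S=O_8^+(q)\text{ or }{}^3D_4(q).\eqno(**)$$
A prime violating $(**)$ lies in $Q\cap\pi(S)$, so $(**)$ holds if $s\notin\pi(S)$. If $r=3$ and the Sylow $3$-subgroups are cyclic, it follows from Lemma~\ref{sylow}(2).

Let the Sylow $r$-subgroups be non-cyclic. By Proposition~\ref{simple}, $(**)$ can fail only if $S=L_3^\varepsilon(q)$ and $s=3$ divides $q-\varepsilon$. Then $r\in Z$, and Lemma~\ref{lowrank}(2) gives $r=p$ and $9\nmid q-\varepsilon$. So $q$ is not a cube, and $\Outdiag(S)$ is the Sylow $3$-subgroup of $\Out(S)$. Thus $A$ contains $PGL_3^\varepsilon(q)$, which has an element of order $3p$, a contradiction.

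By $(**)$ and \cite[Theorem~2.5.12]{GLS}, we have $q=q_0^s$, and after conjugation $A$ contains a field automorphism $\phi$ of order $s$. By \cite[Proposition~4.9.1]{GLS}, $C_S(\phi)$ contains a group of the same Lie type as $S$ over the field of order $q_0$. In particular $p\in\pi(C_S(\phi))$, so $r\ne p$. Since $s\nmid r-1$, we have $e(r,q_0)=e(r,q)$. Therefore $r$ divides $\Phi_i(q_0)$ whenever it divides $\Phi_i(q)$. It follows that $r\in\pi(C_S(\phi))$ and $rs\in\omega(A)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{T1}}]
For $r=2$ this is \cite[Theorem~1]{CGMY}. Indeed, if $\tau$ consisted of divisors of the order of the solvable radical, it would be a clique by Lemma~\ref{three}.

Let $r$ be odd, and take the series from Proposition~\ref{reduction}. Lemma~\ref{fpf} gives $\tau\cap\pi(K)=\varnothing$. Hence $\sigma=\tau_1$ is a clique, and $\sigma\subseteq\pi(r-1)$ by Proposition~\ref{outer} applied to $A=G/K$. The set $\tau\setminus\sigma$ is an induced subgraph of $\tau(r,S)$, so the remaining assertions follow from Proposition~\ref{simple}.
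\end{proof}

\section{Vertices which are non-adjacent to $3$}

Here we prove Theorem~\ref{T2}. The main step is the following.

\begin{prop}\label{three-case}
If $G$ is not $3$-solvable, then $\tau(3,G)\setminus\{2\}$ is a union of cliques.
\end{prop}

\begin{proof}
Let $S$ be a non-abelian composition factor of order divisible by $3$. We may assume that $\tau=\tau(3,G)$ is not a clique. None of the exceptions in Theorem~\ref{T1} has $r=3$, so we may also assume that $S$ is one of the groups in Lemma~\ref{sylow}(2). Then $\tau(3,S)$ is a union of cliques by Lemmas~\ref{lowrank} and~\ref{sporadic}; for $L_3^\varepsilon(q)$ it equals $X\cup\{p\}$.

We use the notation of Proposition~\ref{reduction}. By Proposition~\ref{outer}, no odd prime of $\tau$ divides $|G/G_0|$. So $\tau\setminus\{2\}$ is the disjoint union of the clique $\rho=(\tau\cap\pi(K))\setminus\{2\}$ and the set $\tau_0=\tau\setminus(\tau_1\cup\{2\})$, which is a union of cliques. It remains to show that $s\in\rho$ and $a\in\tau_0$ are never adjacent.

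Take $P$ and $H$ as in Lemma~\ref{fpf}. Since $3\nmid|H\cap K|$, Lemma~\ref{sylow}(2) provides elements $x,y\in H$ of order $3$ whose images generate $S$. Put $L=\langle x,y\rangle$. Choose a characteristic series of $P$ with elementary abelian factors. Let $V$ be one of these factors, and let $W$ be any composition factor of the $L$-module $V\otimes\overline{\mathbb F}_s$.

By coprime action, no element of order $3$ in $L$ has a non-zero fixed vector in $W$. So $x^2+x+1=y^2+y+1=0$ on $W$. We now use a standard computation with quadratic operators. For the operator $z=xy+yx+x+y$, both $xz$ and $zx$ equal $xyx-x-y-1$. Thus $z$ commutes with $x$, and by symmetry with $y$. By Schur's lemma $z$ is a scalar, so the algebra generated by $x$ and $y$ on $W$ is spanned by $1,x,y,xy$. By Burnside's theorem on irreducible algebras, $\dim W\le2$.

The kernel of $L$ on $W$ is a normal $3'$-subgroup, so it lies in $K$. Hence the group $L^W$ induced on $W$ has $S$ as a quotient. Therefore $\dim W=2$ and neither $x$ nor $y$ is scalar. Each of them has the two primitive cube roots of unity as eigenvalues, so $L^W\le SL_2(\overline{\mathbb F}_s)$. This has two consequences.

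First, by Dickson's classification of the finite subgroups of $SL_2(\overline{\mathbb F}_s)$, the group $S$ is $A_5$ or $L_2(s^k)$ for some $k$. In both cases $as\notin\omega(S)$.

Second, an element of order $a$ in $L$ does not lie in $K$. It acts on $W$ as a non-trivial semisimple element of determinant $1$, so it has no eigenvalue $1$. As $V$ and $W$ were arbitrary, it acts fixed-point-freely on $P$.

Suppose that $g\in G$ has order $as$. Then $g\in G_0$. Since $as\notin\omega(S)$ and $a\nmid|K|$, we have $g^a\in K$. By coprime action \cite[Theorem~6.2.2]{Gor}, the element $u=g^s$ normalizes a Sylow $s$-subgroup of $K$ containing $g^a$. After conjugation, $u\in H$ and $C_P(u)\ne1$. The group $L$ contains a Sylow $a$-subgroup of $H$, so after a further conjugation in $H$ we have $u\in L$. This contradicts the previous paragraph.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{T2}}]
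The case $r=2$ is \cite[Theorem~1]{CGMY}, and the case $r=3$ is Proposition~\ref{three-case}. By Lemma~\ref{lowrank}(4), the set $\tau(5,{}^2F_4(32))$ contains the induced path $11-3-331$.

Let $r\ge7$ and $k=r-1$. By Dirichlet's theorem there is an odd prime $q$ with $e(r,q)=k$. By Lemmas~\ref{zsig} and~\ref{classical}(3), the set $\tau(r,L_{2k-3}(q))$ contains the induced path $r_{k-1}-r_{k-2}-r_{2k-4}$. These three primes exceed $k/2$, so none of them divides $k$.
\end{proof}

\section{Covering the vertices non-adjacent to a prime by cliques}

We now prove Theorem~\ref{T3}. We begin with two lemmas.

\begin{lem}\label{rsolv}
Let $G$ be $r$-solvable and $r\in\pi(G)$. If $\tau=\tau(r,G)$ is not a clique, then $\theta(r,G)\le\theta(r,S)$ for some non-abelian composition factor $S$ of $G$.
\end{lem}

\begin{proof}
Fix a chief series; one of its factors is an $r$-group. Let $a,c\in\tau$ be distinct and non-adjacent. By Lemma~\ref{three}, each of $a,c$ divides the order of exactly one factor, and it is the same factor for both. This factor is non-abelian and simple.

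For each non-abelian simple factor $F$, let $\tau_F$ be the set of primes in $\tau$ which divide the order of $F$ and of no other factor. We have shown that every non-adjacent pair in $\tau$ lies in a single set $\tau_F$. Cover each $\tau_F\subseteq\pi(F)=\tau(r,F)$ by $\theta(r,F)$ cliques contained in $\tau_F$, and number them. For each $i$, the union over $F$ of the $i$-th cliques is a clique. The remaining primes of $\tau$ can be added to the first of these unions.
\end{proof}

The next lemma uses a parabolic subgroup in a way familiar from recognition by spectrum; compare \cite{GV}.

\begin{lem}\label{linear}
In the situation of Proposition~{\rm\ref{reduction}}, let $S=L_n^\varepsilon(q)$, $r\ge13$ and $\varphi(r)=r-1\le n-2$. Then $\tau\subseteq\pi(S)$.
\end{lem}

\begin{proof}
Suppose that $s\in\tau\setminus\pi(S)$. Every prime not exceeding $n$ divides $|S|$, so $s\nmid r-1$. By Proposition~\ref{outer}, $s\nmid|G/G_0|$, and hence $s\in\pi(K)$. Take $P$ and $H$ as in Lemma~\ref{fpf}, and put $V=\Omega_1(Z(P))$. The normal subgroup $C_H(V)$ of $H$ is an $r'$-group, so it lies in $K$. Thus $\overline H=H/C_H(V)$ acts faithfully on $V$ and maps onto $S$, and the kernel of this map is an $r'$-group.

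Consider the parabolic subgroup of $S$ which fixes a $1$-subspace of the natural module, singular in the unitary case. It involves $SL_{n-1}(q)$ or $SU_{n-2}(q)$, so it contains an element $x$ of order $r$. Its unipotent radical $U$ contains its own centralizer \cite[Theorem~2.6.5]{GLS}, so $x$ acts non-trivially on $U$. Let $T$ be a Sylow $p$-subgroup of the preimage of $U$ in $\overline H$. By the Frattini argument, $N_{\overline H}(T)$ contains an $r$-element $y$ which maps to $x$. Then $y$ has order $r$ and acts non-trivially on $T$.

If $p=2$ and $r$ is a Fermat prime, then $r\equiv1\pmod 8$. In that case $\varepsilon q$ is a square modulo $r$, contrary to $\varphi(r)=r-1$. Also, $p,r,s$ are distinct. So Lemma~\ref{HH} gives $C_V(y)\ne0$, which contradicts Lemma~\ref{fpf}.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{T3}}]
We may assume that $\tau=\tau(r,G)$ is not a clique. If $r=2$, then \cite[Theorem~1]{CGMY} gives $\theta(2,G)=t(2,G)-1\le t(2,S)-1$ for a simple group $S$, and $t(2,S)\le6$ by \cite[Tables~2--7]{VV05}.

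Let $r$ be odd. If $G$ is $r$-solvable, take $S$ from Lemma~\ref{rsolv} and put $\delta=0$. Otherwise, let $S$ be a non-abelian composition factor with $r\in\pi(S)$, and put $\delta=0$ if $\tau\subseteq\pi(S)$ and $\delta=1$ if not. In this case $\tau\cap\pi(S)\subseteq\tau(r,S)$, and $\tau\setminus\pi(S)$ is a clique by Proposition~\ref{reduction}. So in all cases
$$\theta(r,G)\le\theta(r,S)+\delta.$$
Moreover, Theorem~\ref{T1}(1) shows that
$$\delta=0\ \text{ if the Sylow $r$-subgroups of $S$ are non-cyclic and }\pi(r-1)\subseteq\pi(S).\eqno(\dagger)$$
Note that $(r+5)/2\le f(r)$. We consider the possibilities for $S$ in turn.

\smallskip

Let $S=A_n$. The set $\tau(r,S)$ consists of odd primes in the interval $(n-r,n]$ and possibly $2$. So $\theta(r,S)+1\le(r+5)/2$.

\smallskip

Let $S$ be sporadic; we use Lemma~\ref{sporadic}. If $r=3$, then either $S=J_1$ and $\theta(3,S)=3$, or $\delta=0$ by $(\dagger)$ and $\theta(3,S)\le5$. If $r\ge5$ and $S\ne\mathbb M$, then $\theta(r,S)+1\le9$. Let $S=\mathbb M$. For $r\ge17$ we have $\theta(r,S)+1\le13$. For $r=5,7,11,13$ we have $\delta=0$ by $(\dagger)$, and $\theta(r,S)$ is at most $9,10,11,11$, respectively.

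\smallskip

Let $S$ be as in Lemma~\ref{lowrank}. If $S$ is not a Ree group, then $\theta(r,S)\le4$. For the Ree groups, $\pi(S)$ is covered by five cliques, one of which contains $3$. So $\theta(3,S)\le4$, and $\theta(r,S)\le5$ for $r\ge5$. In each case $\theta(r,S)+1\le f(r)$.

\smallskip

Let $S$ be a group from Table~\ref{tab}. Since $3\in Q$, we have $\theta(3,S)\le|I_0|\le4$. Let $r\ge5$. If $S$ is not $E_7(q)$ or $E_8(q)$, then $\theta(r,S)\le1+|I|\le8$, which suffices. In $E_7(q)$ and $E_8(q)$, the set $Q'=Q\cup R_3\cup R_4\cup R_6$ is a clique containing $5$ and $7$, and its complement is covered by $8$ and $12$ cliques, respectively. For $E_7(q)$ this gives $\theta(5,S)\le8$ and $\theta(r,S)\le9$ for all $r$, which suffices.

Let $S=E_8(q)$. If $r\ge17$, then $\theta(r,S)+1\le14$. If $r\in Q'$, then $r$ is adjacent to all primes of at least four of the sets $R_i$ with $i\in J$, so $\theta(r,S)\le8$. There remain the cases $r=11$ with $r\in R_5\cup R_{10}$, and $r=13$ with $r\in R_{12}$. Here $\delta=0$ by $(\dagger)$. The set $\tau(r,S)$ is covered by the eleven sets $R_i$, $i\in J$, not containing $r$, together with at most one of $R_3$ and $R_6$. As $R_3\cup R_8$ and $R_6\cup R_8$ are cliques, $\theta(r,S)\le11$.

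\smallskip

Let $S=L_n^\varepsilon(q)$ with $n\ge4$, and put $k=\varphi(r)$; this is defined even if $r\notin\pi(S)$. Then $k$ divides $r-1$. If $k\ge n-1$, then $n\le r$. By Lemma~\ref{classical}(1), $\pi(S)$ is covered by $1+\lceil n/2\rceil\le(r+3)/2$ cliques, which suffices.

Suppose that $k\le n-2$, so that $r\in\pi(S)$, and let $s\in\tau(r,S)$. By Lemma~\ref{classical}(2),(3), if $k=1$ then $\varphi(s)\in\{n-1,n\}$, and if $k\ge2$ then $n-k<\varphi(s)\le n$ and $k\nmid\varphi(s)$. Primes with the same value $\varphi(s)\ge2$ are adjacent. Hence
$$\theta(r,S)\le\max\{2,k-1\}.$$
If $k<r-1$ or $r\le11$, then $\max\{3,k\}\le f(r)$. If $k=r-1$ and $r\ge13$, then $\delta=0$ by Lemma~\ref{linear}, and $\theta(r,G)\le r-2$.

\smallskip

Let $S$ be a symplectic or orthogonal group from $(*)$, and put $k=\varphi(r)$. Then $k\le(r-1)/2$. An odd value of $\eta$ is taken twice and an even value once. So the primes for which $\varphi$ takes $j$ given consecutive values greater than $n/2$ are covered by at most $(3j+1)/2$ cliques $R_i(q)$.

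If $n\le2k$, then $\varphi$ takes at most $k$ values on large primes. Adding the clique of small primes, we get
$$\theta(r,S)+1\le(3k+5)/2\le(3r+7)/4<f(r)+1.$$
If $n>2k$, then $r$ is small. By Lemma~\ref{classical}, each $s\in\tau(r,S)$ is large and $n-k\le\varphi(s)\le n$. Thus
$$\theta(r,S)\le(3k+4)/2\le(3r+5)/4.$$
For $r\ne13$ this gives $\theta(r,S)+1\le f(r)$. For $r=13$ it gives $\theta(r,S)\le11$. In this case the Sylow $13$-subgroups of $S$ are non-cyclic by Lemma~\ref{sylow}(1), because $q^{2k}-1$ and $q^{4k}-1$ are both factors in the order formula of $S$. So $\delta=0$ by $(\dagger)$. This proves the bound.

\smallskip

It remains to exhibit cocliques of size $f(r)+1$ containing $r$. By Lemma~\ref{sporadic}, they exist in $J_4$ for $r=2,3$ and in $\mathbb M$ for $r=5,7$. For $r=11$, take $E_8(3)$ and one prime from each set $R_i(3)$ with $i\in J$, choosing $11$ from $R_5(3)$. These twelve primes form a coclique by Lemma~\ref{exceptional}. For $r\ge13$, choose a prime $q$ with $e(r,q)=r-1$ and take $L_{2r-2}(q)$. By Lemmas~\ref{zsig} and~\ref{classical}(3), the prime $r$ and the primes $r_i$ with $r\le i\le2r-3$ form a coclique of size $r-1$.
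\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Asch} M.~Aschbacher, \emph{Finite Group Theory}, Cambridge University Press, 1986.

\bibitem{But} A.~A.~Buturlakin, Spectra of finite linear and unitary groups, \emph{Algebra Logic} 47 (2008), 91--99.

\bibitem{CGMY} M.~Chen, I.~Gorshkov, N.~V.~Maslova, N.~Yang, On combinatorial properties of Gruenberg--Kegel graphs of finite groups, arXiv:2401.04789 (2024).

\bibitem{CIY} N.~Chigira, N.~Iiyori, H.~Yamaki, Non-abelian Sylow subgroups of finite groups of even order, \emph{Invent. Math.} 139 (2000), 525--539.

\bibitem{Atlas} J.~H.~Conway, R.~T.~Curtis, S.~P.~Norton, R.~A.~Parker, R.~A.~Wilson, \emph{Atlas of Finite Groups}, Clarendon Press, 1985.

\bibitem{Gor} D.~Gorenstein, \emph{Finite Groups}, Harper and Row, 1968.

\bibitem{GLS} D.~Gorenstein, R.~Lyons, R.~Solomon, \emph{The Classification of the Finite Simple Groups, Number~3}, Amer. Math. Soc., 1998.

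\bibitem{GKY} M.~A.~Grechkoseeva, A.~S.~Kondrat'ev, N.~Yang, On primes not adjacent to $2$ in the prime graphs of almost simple groups, arXiv:2611.23766 (2026).

\bibitem{GV} M.~A.~Grechkoseeva, A.~V.~Vasil'ev, On the structure of finite groups isospectral to finite simple groups, \emph{J. Group Theory} 18 (2015), 741--759.

\bibitem{Mac} A.~M.~Macbeath, Generators of the linear fractional groups, \emph{Proc. Sympos. Pure Math.} 12 (1969), 14--32.

\bibitem{MMN} G.~Malle, A.~Moret\'o, G.~Navarro, Element orders and Sylow structure of finite groups, \emph{Math. Z.} 252 (2006), 223--230.

\bibitem{PT} M.~A.~Pellegrini, M.~C.~Tamburini Bellani, The simple classical groups of dimension less than $6$ which are $(2,3)$-generated, \emph{J. Algebra Appl.} 14 (2015); arXiv:1405.3149.

\bibitem{Va05} A.~V.~Vasil'ev, On connection between the structure of a finite group and the properties of its prime graph, \emph{Siberian Math. J.} 46 (2005), 396--404.

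\bibitem{Va15} A.~V.~Vasil'ev, On finite groups isospectral to simple classical groups, \emph{J. Algebra} 423 (2015), 318--374.

\bibitem{VV05} A.~V.~Vasil'ev, E.~P.~Vdovin, An adjacency criterion for the prime graph of a finite simple group, \emph{Algebra Logic} 44 (2005), 381--406; corrections in \cite{VV11}.

\bibitem{VV11} A.~V.~Vasil'ev, E.~P.~Vdovin, Cocliques of maximal size in the prime graph of a finite simple group, \emph{Algebra Logic} 50 (2011), 291--322.

\bibitem{Wol} A.~J.~Woldar, On Hurwitz generation and genus actions of sporadic groups, \emph{Illinois J. Math.} 33 (1989), 416--437.

\bibitem{Zs} K.~Zsigmondy, Zur Theorie der Potenzreste, \emph{Monatsh. Math. Phys.} 3 (1892), 265--284.

\end{thebibliography}

\end{document}
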